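# A short proof that typical Lipschitz maps preserve the measure of a rectifiable set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate and Takáč proved that a typical 1-Lipschitz map $\mathbb R^k\to\mathbb R^m$ has Jacobian 1 almost everywhere on a given $n$-rectifiable set when $m\ge n$, and preserves the measure of that set when $m>n$. We give a short proof from textbook facts. The Jacobian is controlled by the Dirichlet energy and one folding step. Overlaps are excluded by Fubini's theorem, with no use of rectifiability. A final section recovers their two theorems for non-Euclidean norms.

## 1. Introduction

Let $X$ be a metric space and $Y$ a finite-dimensional normed space. Write $\operatorname{Lip}_1(X,Y)$ for the complete metric space of bounded 1-Lipschitz maps $X\to Y$ with the supremum distance. A property is *typical* if it holds on a countable intersection of dense open sets.

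An $\mathcal H^n$-measurable set $E$ is *$n$-rectifiable* if countably many Lipschitz images of subsets of $\mathbb R^n$ cover it up to an $\mathcal H^n$-null set. Its measure may be infinite. The tangential Jacobian of $f$ on $E$ is denoted by $J_Ef$. Unless another norm is specified, $\mathbb R^k$ and $\mathbb R^m$ are Euclidean.

**Theorem 1** (Bate–Takáč [BT, Theorem 1.1]). *Let $E\subset\mathbb R^k$ be $n$-rectifiable and let $m\ge n$. A typical $f\in\operatorname{Lip}_1(\mathbb R^k,\mathbb R^m)$ has the following properties.*

1. *$J_Ef=1$ almost everywhere on $E$. In particular, $\int_EJ_Ef\,d\mathcal H^n=\mathcal H^n(E)$.*
2. *If $m>n$, then $\mathcal H^n(f(F))=\mathcal H^n(F)$ for every measurable $F\subset E$, and in particular for $F=E$.*

### Previous work

Bate [B] showed that a typical image of a rectifiable set of positive measure has positive measure. Kirchheim, Spadaro and Székelyhidi [KSS] showed that a typical 1-Lipschitz map from a Riemannian $n$-manifold to $\mathbb R^n$ preserves the lengths of rectifiable curves.

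The only proof of Theorem 1 that I know is the original one. It occupies Sections 3–5 of [BT] (numbering refers to the arXiv version) and has three parts.

- **Semicontinuity (3.1–3.8).** The functional $\mathcal H^n(f(E))$ is shown to be lower semicontinuous, using Brouwer's theorem, a Vitali covering and bi-Lipschitz decompositions. Semicontinuity of $\int_EJ_Ef$ is deduced from this.
- **Removal of overlaps (4.2–4.6).** A second Vitali covering and two inductive constructions produce approximations whose affine pieces are in general position. Baire's theorem is then applied in the Lipschitz-norm topology.
- **Density of large Jacobians (4.1, 5.8–5.13).** Folded affine maps are glued by cut-off functions along a third Vitali covering. This settles the case $E\subset\mathbb R^n$. A second gluing, through almost isometric charts and Kirszbraun's theorem, gives the general case.

### What is new

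The contribution of this paper is a simpler proof, complete in Sections 2–4. It proves separately that a typical map is almost everywhere injective and that its differential is almost everywhere isometric. The measure of the image is computed only at the very end. The three parts above change as follows.

- Semicontinuity of $\mathcal H^n(f(E))$ is not needed. We use only weak lower semicontinuity of an $L^2$ norm.
- Overlaps are removed by translating one compact piece relative to another (Proposition 2).
- Density is proved in one step, directly on a $C^1$ submanifold. The pieces are chosen first, and the folds are then made small compared with the gaps between them (Proposition 4).

The proof uses no fixed point theorem, no Vitali covering construction and no second topology on the space of maps.

Proposition 2 is also of independent use. It shows that absence of overlaps is typical for the supremum distance, in any metric space and without rectifiability. For that distance, the corresponding general result [BT, Corollary 4.6] gives only density, and only for rectifiable sets.

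Several ideas are borrowed. Using a convex functional in a category argument comes from the theory of differential inclusions; see [DM, K2]. Folding is classical, and both the coordinatewise zigzag and the use of Kirszbraun's theorem appear in [BT]. The Fubini argument is a relative of the probabilistic embedding theorem of [BGS], which concerns almost every linear perturbation of a map. No result of these papers is used.

### Standard facts

For a linear map $A$ from an $n$-dimensional Euclidean space to $\mathbb R^m$, put $\operatorname{vol}A=\sqrt{\det A^*A}$. Call $M\subset\mathbb R^k$ a *patch* if $M=\psi(U)$, where $U\subset\mathbb R^n$ is an open ball and $\psi$ is $C^1$ and bi-Lipschitz. A patch has finite $\mathcal H^n$-measure.

**(a) Structure.** An $n$-rectifiable set $E\subset\mathbb R^k$ is covered, up to a null set, by countably many $n$-dimensional $C^1$ submanifolds [F, 3.2.29], hence by countably many patches.

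**(b) Differentials.** By Rademacher's theorem, a Lipschitz map $f$ has a tangential differential $D^Mf(x)\colon T_xM\to\mathbb R^m$ at almost every point of a patch $M$. Two Lipschitz maps have the same differential almost everywhere on the subset of $M$ where they agree. Almost everywhere on $E\cap M$, we have $J_Ef=\operatorname{vol}D^Mf$.

**(c) Area formula** [F, 3.2.20]. For Lipschitz $f$ and measurable $F\subset E$,
$$\int_FJ_Ef\,d\mathcal H^n=\int_{\mathbb R^m}\#\big(F\cap f^{-1}(y)\big)\,d\mathcal H^n(y).$$

**(d) Kirszbraun's theorem** [F, 2.10.43]. An $L$-Lipschitz map from a subset of $\mathbb R^k$ to $\mathbb R^m$ has an $L$-Lipschitz extension to $\mathbb R^k$.

We use category through the following observation.

> **(∗)** If $\Phi\colon\operatorname{Lip}_1(X,Y)\to[0,\infty)$ is upper semicontinuous and $\{\Phi<\eta\}$ is dense for every $\eta>0$, then $\Phi(f)=0$ for typical $f$.

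Indeed, the sets $\{\Phi<1/j\}$ are open and dense.

## 2. A typical map is almost everywhere injective

**Proposition 2.** *Let $X$ be a metric space, and let $S\subset X$ be a countable union of compact sets $S_j$ of finite $\mathcal H^n$-measure. Let $Y$ be $\mathbb R^m$ with any norm, where $m>n$. For typical $f\in\operatorname{Lip}_1(X,Y)$ there is an $\mathcal H^n$-null set $N$ such that $f$ is injective on $S\setminus N$.*

*Proof.* Fix disjoint nonempty compact sets $A,B\subset S$ of finite measure, and put
$$\Phi_{A,B}(f)=\mathcal H^n\{x\in A: f(x)\in f(B)\}.$$
We check the hypotheses of (∗). If $\|g-f\|_\infty\le\delta$, then
$$\Phi_{A,B}(g)\le\mathcal H^n\{x\in A:\operatorname{dist}(f(x),f(B))\le2\delta\}.$$
The right side decreases to $\Phi_{A,B}(f)$ as $\delta\downarrow0$, because $f(B)$ is closed and $\mathcal H^n(A)<\infty$. So $\Phi_{A,B}$ is upper semicontinuous.

For density we may assume $\operatorname{Lip}(f)<1$, since $tf\to f$ as $t\uparrow1$. Let $\varphi\colon X\to[0,1]$ be Lipschitz, equal to 1 on $A$ and to 0 on $B$. The map $f_v=f+\varphi v$ belongs to $\operatorname{Lip}_1(X,Y)$ for small $v\in\mathbb R^m$, and tends to $f$ as $v\to0$. For $x\in A$,
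$$f_v(x)\in f_v(B)\iff v\in f(B)-f(x).$$
The compact set $f(B)$ has finite $\mathcal H^n$-measure and $m>n$, so it has Lebesgue measure zero. Fubini's theorem gives
$$\int_{\mathbb R^m}\Phi_{A,B}(f_v)\,dv=\int_A\mathcal L^m\big(f(B)-f(x)\big)\,d\mathcal H^n(x)=0.$$
Thus $\Phi_{A,B}(f_v)=0$ for arbitrarily small $v$. By (∗), $\Phi_{A,B}(f)=0$ for typical $f$.

Now intersect the sets $S_j$ with the closed balls of rational radius centred in a countable dense subset of $S$. This gives a countable family of compact sets of finite measure, and any two distinct points of $S$ lie in disjoint members of it. For typical $f$, the union $N$ of the sets $\{x\in A:f(x)\in f(B)\}$, over all disjoint pairs $A,B$ in the family, is null. By construction $f$ is injective on $S\setminus N$. ∎

## 3. A typical differential is an isometry

For $s\in[0,1]$ and $\tau>0$, define a continuous zigzag $z_{s,\tau}\colon\mathbb R\to\mathbb R$ with $z_{s,\tau}(0)=0$ as follows. On each interval $[j\tau,(j+1)\tau]$, $j\in\mathbb Z$, it has slope $+1$ on the first fraction $(1+s)/2$ of the interval and slope $-1$ on the rest. It agrees with $st$ for $t\in\tau\mathbb Z$, and
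$$|z_{s,\tau}(t)-st|\le\tau\qquad(t\in\mathbb R).$$

**Lemma 3** (folding). *Let $T$ be a Euclidean space of dimension $n\le m$, and let $A\colon T\to\mathbb R^m$ be linear with norm at most 1. For every $\delta>0$ there is a 1-Lipschitz map $Z\colon T\to\mathbb R^m$ with $\sup_T|Z-A|\le\delta$, whose differential exists and is an isometry outside countably many hyperplanes.*

*Proof.* Since $m\ge n$, the singular value decomposition gives an orthonormal basis $e_1,\dots,e_n$ of $T$, orthonormal vectors $u_1,\dots,u_n\in\mathbb R^m$ and numbers $s_i\in[0,1]$ with $Ae_i=s_iu_i$. Take $\tau=\delta/\sqrt n$ and
$$Z\Big(\sum_it_ie_i\Big)=\sum_iz_{s_i,\tau}(t_i)\,u_i.$$
This map is 1-Lipschitz and within $\delta$ of $A$. Away from the corners of the zigzags, its differential sends $e_i$ to $\pm u_i$. ∎

**Proposition 4.** *Let $M\subset\mathbb R^k$ be a patch and let $m\ge n$. For typical $f\in\operatorname{Lip}_1(\mathbb R^k,\mathbb R^m)$, the differential $D^Mf$ is an isometry almost everywhere on $M$.*

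*Proof.* Using the Hilbert–Schmidt norm, put
$$\Phi(f)=\int_M\big(n-|D^Mf|_{\rm HS}^2\big)\,d\mathcal H^n.$$
The $n$ singular values of $D^Mf$ lie in $[0,1]$. So the integrand lies in $[0,n]$ and vanishes exactly where $D^Mf$ is an isometry. It suffices to check the hypotheses of (∗).

**Semicontinuity.** Write $M=\psi(U)$ and $G=D\psi^*D\psi$. The matrix function $W=(\det G)^{1/4}G^{-1/2}$ is bounded. Since $D\psi\,G^{-1/2}$ is an isometry onto the tangent space,
$$\int_M|D^Mf|_{\rm HS}^2\,d\mathcal H^n=\|D(f\circ\psi)\,W\|_{L^2(U)}^2 .$$
If $f_j\to f$ in $\operatorname{Lip}_1(\mathbb R^k,\mathbb R^m)$, the derivatives $D(f_j\circ\psi)$ are uniformly bounded and converge to $D(f\circ\psi)$ as distributions, hence weakly in $L^2(U)$. Multiplication by $W$ preserves weak convergence, and the $L^2$ norm is weakly lower semicontinuous. So $\Phi$ is upper semicontinuous.

**Density.** By mollification it suffices to approximate a smooth $f\in\operatorname{Lip}_1(\mathbb R^k,\mathbb R^m)$. Fix $0<\varepsilon<1/2$.

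*Step 1: choose the pieces.* For $x\in M$, let $P_x$ be the orthogonal projection onto the linear space $T_xM$. Put $A_x=Df(x)|_{T_xM}$ and write
$$f=A_xP_x+R_x.$$
The smooth maps $R_x$ and $\mathrm{id}-P_x$ have zero derivative along $M$ at $x$. Since $\psi$ is $C^1$ and bi-Lipschitz, both are $\varepsilon$-Lipschitz on some relatively open neighbourhood $V_x$ of $x$ in $M$.

Countably many $V_x$ cover $M$. Make them disjoint and use inner regularity. This gives disjoint compact sets $K_i\subset V_{x_i}$, $1\le i\le p$, whose union $K$ satisfies $\mathcal H^n(M\setminus K)<\varepsilon$. We abbreviate the index $x_i$ to $i$. Add the closed set
$$K_0=\{y\in\mathbb R^k:\operatorname{dist}(y,K)\ge\varepsilon\}.$$
The sets $K_0,K_1,\dots,K_p$ have mutual distances at least some $\rho\in(0,1]$.

*Step 2: fold and extend.* Apply Lemma 3 to $A_i$ with $\delta=\varepsilon\rho/2$ to obtain $Z_i$. Define
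$$g=f\ \text{ on }K_0,\qquad g=Z_i\circ P_i+R_i\ \text{ on }K_i\quad(1\le i\le p).$$
On each piece, $g$ is $(1+\varepsilon)$-Lipschitz and $|g-f|\le\varepsilon\rho/2$. For $x,y$ in different pieces,
$$|g(x)-g(y)|\le|x-y|+\varepsilon\rho\le(1+\varepsilon)|x-y|.$$
By (d), $g$ extends to a $(1+\varepsilon)$-Lipschitz map on $\mathbb R^k$. Every point outside $K_0$ is within $\varepsilon$ of $K$, so
$$\|g-f\|_\infty\le\varepsilon\rho/2+(2+\varepsilon)\varepsilon\le3\varepsilon.$$
Hence $f_\varepsilon=g/(1+\varepsilon)$ lies in $\operatorname{Lip}_1(\mathbb R^k,\mathbb R^m)$, and $\|f_\varepsilon-f\|_\infty\le\varepsilon(3+\|f\|_\infty)$.

*Step 3: estimate the energy.* The projection $P_i$ is bi-Lipschitz on $V_i$, because $\mathrm{id}-P_i$ is $\varepsilon$-Lipschitz there. So for almost every $y\in K_i$, the point $P_iy$ avoids the exceptional hyperplanes of $Z_i$. By (b), for almost every $y\in K_i$ and every unit vector $v\in T_yM$,
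$$|D^Mg(y)v|\ge|P_iv|-|DR_i(y)v|\ge1-2\varepsilon.$$
Therefore
$$\Phi(f_\varepsilon)\le n\varepsilon+n\left(1-\Big(\frac{1-2\varepsilon}{1+\varepsilon}\Big)^2\right)\mathcal H^n(M).$$
Thus $f_\varepsilon\to f$ and $\Phi(f_\varepsilon)\to0$ as $\varepsilon\to0$, and (∗) applies. ∎

## 4. Proof of Theorem 1

Cover almost all of $E$ by countably many patches and apply Proposition 4 to each. By (b), a typical $f$ has $J_Ef=1$ almost everywhere on $E$.

Let $m>n$. By inner regularity on each patch, $E$ is, up to a null set, a countable union of compact sets of finite measure. By Proposition 2, a typical $f$ is therefore also injective on $E\setminus N$ for some null set $N$. Since $f(N)$ is null, the area formula gives, for every measurable $F\subset E$,
$$\mathcal H^n(f(F))=\mathcal H^n(f(F\setminus N))=\int_{F\setminus N}J_Ef\,d\mathcal H^n=\mathcal H^n(F).\qquad∎$$

## 5. The non-Euclidean theorems

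The proof of the main theorem is complete. Part of the machinery of [BT] also serves Theorems 1.2 and 1.3 there, so we show that those results have short proofs too. Proposition 2 applies unchanged, and weak continuity of determinants replaces the energy. Kirszbraun's theorem is unavailable, so we glue once with cut-off functions along a Vitali covering, following the idea of [BT, Proposition 5.9]. We do not revisit [BT, Theorem 1.4], which is deduced there from Theorem 1.3.

### Setting and statements

Let $Y=(\mathbb R^m,|\cdot|_b)$ with $m\ge n$. As in [BT], volumes and Hausdorff measure in the target remain Euclidean. For a norm $a=|\cdot|_a$ on $\mathbb R^n$, let $\theta(a)$ be the constant ratio of its $n$-dimensional Hausdorff measure to the Euclidean one. We normalise the latter to be Lebesgue measure, which does not affect the statements.

We use Kirchheim's description [K1] of an $n$-rectifiable subset $E$ of a complete metric space.

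- Up to a null set, $E$ is a countable disjoint union of images $\psi(C)$ of bi-Lipschitz charts with compact domains $C\subset\mathbb R^n$. Each chart may be taken 2-bi-Lipschitz for a suitable norm on $\mathbb R^n$.
- For almost every $u\in C$ there is a norm $|\cdot|_u$, measurable in $u$, such that
$$d(\psi(v),\psi(u))=|v-u|_u+o(|v-u|)\qquad(v\in C,\ v\to u).\tag{1}$$
Up to linear isometry, it is the *tangent norm* of $E$ at $\psi(u)$.
- In the chart, $\mathcal H^n$ is the measure $\theta(u)\,du$, where $\theta(u)=\theta(|\cdot|_u)$.

The Jacobian is defined by $J_Ef(\psi(u))=\operatorname{vol}D(f\circ\psi)(u)/\theta(u)$. Formula (c) still holds, by the Euclidean area formula in each chart.

The pair $(a,b)$ is *$\kappa$-inflating* if, for every injective linear map $A$ with $\|A\|_{a\to b}\le1$, there are a basis $e_1,\dots,e_n$ of $\mathbb R^n$ and numbers $c_i\ge1$ such that all $2^n$ linear maps $e_i\mapsto\pm c_iAe_i$ have norm at most 1 and volume at least $\kappa$. This is the definition of [BT] written in an eigenbasis. For such $A$, the piecewise affine map
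$$Z\Big(\sum_it_ie_i\Big)=\sum_ic_i\,z_{1/c_i,\tau}(t_i)\,Ae_i\tag{2}$$
has its differentials among those $2^n$ maps. So it is 1-Lipschitz from $a$ to $b$, and $\operatorname{vol}DZ\ge\kappa$ almost everywhere. It tends uniformly to $A$ as $\tau\to0$.

**Theorem 5** ([BT, Theorem 1.3]). *Let $E$ be an $n$-rectifiable subset of a complete metric space, and let $\lambda>0$. Suppose that at almost every point of $E$, the tangent norm $a$ makes $(a,b)$ a $\lambda\theta(a)$-inflating pair. Then for every $\eta>0$ there is $\tilde E\subset E$ with $\mathcal H^n(E\setminus\tilde E)<\eta$ such that a typical $f\in\operatorname{Lip}_1(\tilde E,Y)$ satisfies*
$$\int_{\tilde E}J_{\tilde E}f\,d\mathcal H^n\ge\lambda\mathcal H^n(\tilde E).$$
*If $m>n$, a typical $f$ also satisfies $\mathcal H^n(f(\tilde E))\ge\lambda\mathcal H^n(\tilde E)$.*

**Theorem 6** ([BT, Theorem 1.2]). *Suppose that the unit sphere of $a$ contains a non-extreme point of its unit ball. Let $Q=([-1,1]^n,|\cdot|_a)$ and $\Delta\ge0$. Then $\mathcal H^n(f(Q))>\Delta$ for typical $f\in\operatorname{Lip}_1(Q,Y)$ if and only if $\Delta=0$.*

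### A lemma on the integral of the Jacobian

For any $n$-rectifiable $E$, put $\Psi_E(f)=\int_EJ_Ef\,d\mathcal H^n$.

**Lemma 7.** *The functional $\Psi_E$ is lower semicontinuous on $\operatorname{Lip}_1(E,Y)$. Moreover, let $f,h\in\operatorname{Lip}_1(E,Y)$, where $\|h\|_\infty\le1$ and $h$ takes values in $\mathbb R^n\times\{0\}$. For $0<t<1/n$ there is $g\in\operatorname{Lip}_1(E,Y)$ with*
$$\|g-f\|_\infty\le nt(\|f\|_\infty+1),\qquad\Psi_E(g)\ge n!\,(t/2)^n\,\Psi_E(h).\tag{3}$$

*Proof.* The functional $\Psi_E(f)$ is the sum over the charts of $\int_C\operatorname{vol}D(f\circ\psi)\,du$. By the Cauchy–Binet formula, the integrand is the Euclidean length of the vector of $n\times n$ minors.

Let $f_j\to f$. Extend the coordinates of $f_j\circ\psi$ and $f\circ\psi$ to $\mathbb R^n$ by McShane's formula $\bar\phi(u)=\inf_{v\in C}(\phi(v)+L|u-v|)$, with a common $L$. The extensions are equi-Lipschitz and converge uniformly. For such a sequence the minors converge weakly\* in $L^\infty$; this is the classical weak continuity of determinants [Ev, §8.2.4]. Lower semicontinuity of the $L^1$ norm, summed over the charts, proves the first claim.

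For the second, consider $g_j=(1-nt)f+jth$ for $0\le j\le n$. These maps are 1-Lipschitz and satisfy the distance bound. In a chart, the first $n\times n$ minor of $D((1-nt)f+sh)$ is a polynomial in $s$ of degree at most $n$, with $s^n$-coefficient $\det Dh$. Its $n$th finite difference with step $t$ equals $n!\,t^n\det Dh$. Taking absolute values and integrating gives
$$n!\,t^n\Psi_E(h)\le\sum_{j=0}^n\binom nj\Psi_E(g_j).$$
So one of the $g_j$ satisfies (3). ∎

### Proof of Theorem 5

The second assertion follows from the first by Proposition 2 and the area formula. We prove the first.

**The case $\mathcal H^n(E)<\infty$.** Keep finitely many charts and shrink their domains to compact sets, losing measure less than $\eta$. By the theorems of Egorov and Lusin, we can arrange that (1) holds uniformly, that $|\cdot|_u$ is continuous in $u$, and that the inflation hypothesis holds at every $u$. Let $\tilde E$ be what remains.

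Translate the domains to be disjoint, combine them into one chart and rescale. This identifies $\tilde E$ with a compact set $C\subset\mathbb R^n$ whose metric $d$ is bi-Lipschitz equivalent to the Euclidean one and satisfies $|v-w|\le d(v,w)$.

Fix $f\in\operatorname{Lip}_1((C,d),Y)$ and $0<\varepsilon<1$. For each $u\in C$ and all $v,w\in C$ sufficiently near $u$, our choices give
$$|v-w|_u\le(1+\varepsilon)d(v,w),\qquad\theta(v)\le(1+\varepsilon)\theta(u).\tag{4}$$
Almost every $u\in C$ is a density point at which $f$ is differentiable relative to $C$. There $Df(u)$ has norm at most 1 from $|\cdot|_u$ to $|\cdot|_b$, by (1). Approximate $Df(u)$ by an injective map $A$ of norm at most 1, fold $A$ by (2), and put $h=f(u)+Z(\cdot-u)$. By (4), for every sufficiently small $r$ we obtain in this way a map $h$ such that, on $C\cap B(u,r)$,
$$\operatorname{Lip}_d(h)\le1+\varepsilon,\qquad|h-f|_b\le\varepsilon^2r,\qquad J_{\tilde E}h\ge\frac\lambda{1+\varepsilon}\ \text{ a.e.}$$
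Here $B(u,r)$ is a closed Euclidean ball.

Vitali's covering theorem gives finitely many disjoint such balls $B_i=B(u_i,r_i)$, with $r_i\le1$ and maps $h_i$, that cover $C$ up to Lebesgue measure $\varepsilon$. Put
$$\chi_i=\min\Big\{1,\frac{\operatorname{dist}(\cdot,\mathbb R^n\setminus B_i)}{\varepsilon r_i}\Big\},\qquad g=f+\sum_i\chi_i\,(h_i-f).$$
If $v,w\in C\cap B_i$, then
$$\begin{aligned}g(v)-g(w)={}&(1-\chi_i(w))\big(f(v)-f(w)\big)+\chi_i(w)\big(h_i(v)-h_i(w)\big)\\&+\big(\chi_i(v)-\chi_i(w)\big)\big(h_i(v)-f(v)\big),\end{aligned}$$
which has norm at most $(1+2\varepsilon)d(v,w)$. If no ball contains both $v$ and $w$, the definition of $\chi_i$ gives $|g-f|_b\le\varepsilon|v-w|$ at each of the two points, so the same bound holds. Also $\|g-f\|_\infty\le\varepsilon^2$. Hence $f_\varepsilon=g/(1+2\varepsilon)$ is 1-Lipschitz and tends to $f$ as $\varepsilon\to0$.

We have $g=h_i$ on $C\cap B(u_i,(1-\varepsilon)r_i)$. These sets cover $C$ up to Lebesgue measure $\varepsilon+n\varepsilon\mathcal L^n(C+B(0,1))$. Since $\theta$ is bounded,
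$$\liminf_{\varepsilon\to0}\Psi_{\tilde E}(f_\varepsilon)\ge\lambda\mathcal H^n(\tilde E).$$
By Lemma 7, (∗) applies to $\Phi=\max\{0,\lambda\mathcal H^n(\tilde E)-\Psi_{\tilde E}\}$.

**The case $\mathcal H^n(E)=\infty$.** Take $\tilde E=E$. It suffices to show that $\Psi_E(h)$ is unbounded over the maps $h$ allowed in Lemma 7. Then every set $\{\Psi_E>j\}$ is open and dense, so $\Psi_E(f)=\infty$ for typical $f$.

By John's theorem, every $n$-dimensional normed space is $\sqrt n$-isomorphic to Euclidean space. So we may take all charts $L$-bi-Lipschitz for the Euclidean norm, with $L$ depending only on $n$. Choose finitely many disjoint chart images whose union $K$ has arbitrarily large measure. On each of them put
$$h(\psi(u))=\big(\operatorname{dist}(u_1,\tau\mathbb Z),\dots,\operatorname{dist}(u_n,\tau\mathbb Z)\big).$$
For $\tau\le1$ small compared with the gaps between the pieces, $h$ is $L$-Lipschitz on $K$. Its Jacobian is at least $L^{-n}$ almost everywhere on $K$. Extend its coordinates to $E$ by McShane's formula, truncate them to $[0,1]$, and divide by a constant depending only on $n$ and $b$. The result is allowed in Lemma 7 and satisfies $\Psi_E(h)\ge c(n,b)\,\mathcal H^n(K)$ with $c(n,b)>0$. ∎

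### Proof of Theorem 6

Apply Lemma 7 with $h$ a small multiple of the inclusion $Q\to\mathbb R^n\times\{0\}$. It shows that $\{\Psi_Q>0\}$ is open and dense. By the area formula, $\mathcal H^n(f(Q))>0$ on this set.

Now let $\Delta>0$. We use the same rank-one map as [BT]. Choose $x$ and $v\ne0$ with $|x|_a=1$ and $|x\pm v|_a\le1$. Let $\ell$ be a linear functional of norm 1 on $(\mathbb R^n,|\cdot|_a)$ with $\ell(x)=1$; then $\ell(v)=0$. Let $y$ be a point of the unit ball of $Y$ with maximal Euclidean length, and put $f_0=\ell(\cdot)\,y$.

Suppose $f_j\to f_0$ in $\operatorname{Lip}_1(Q,Y)$. The directional derivatives $\partial_{x\pm v}f_j$ converge weakly in $L^2$ to the constant $y$. They take values in the unit ball of $Y$, so their Euclidean length is at most $|y|$, and the convergence is therefore strong. Subtracting gives $\partial_vf_j\to0$ in $L^2$. By the area formula and Hadamard's inequality,
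$$\mathcal H^n(f_j(Q))\le\int_Q\operatorname{vol}Df_j\le\mathrm{const}\cdot\int_Q|\partial_vf_j|\longrightarrow0.$$
So the set $\{f:\mathcal H^n(f(Q))>\Delta\}$ misses a neighbourhood of $f_0$. By Baire's theorem it is not residual. ∎
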